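\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem*{prop}{Proposition}

\newcommand\CC{\mathbf C}
\newcommand\RR{\mathbf R}
\newcommand\QQ{\mathbf Q}
\newcommand\ZZ{\mathbf Z}
\newcommand\DD{\mathbf D}
\newcommand\EE{\mathbb E}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cP{\mathcal P}
\newcommand\eps{\varepsilon}
\newcommand\ch{\mathbf e}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Bohr density of Zariski-dense subgroup orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated, Zariski-dense subgroup of a noncompact, semisimple, irreducible linear group has all its nonzero orbits dense in the Bohr compactification of the ambient space, unless it is virtually contained in an arithmetic lattice. We determine the exceptional orbits. When the ambient group is simple we also show, with the same proviso, that the values of any nonconstant polynomial on the subgroup are dense modulo~1.
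\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional real vector space and $bV$ its Bohr compactification. A subset of $V$ is dense in $bV$ when every continuous morphism $\alpha$ from $V$ to a compact group maps it to a dense subset of $\alpha(V)$. In particular, such a set is dense modulo every lattice. Howe and Ziegler \cite{HZ} proved that the nonzero orbits of a noncompact simple Lie group $G$, acting irreducibly on $V$, have this property.

Their proof integrates along a one-parameter subgroup. It says nothing about a discrete subgroup $\Gamma\subset G$, whose orbits are countable and can be very sparse. Here there is also a visible obstruction, since $\SL_n(\ZZ)$ has orbits inside $\ZZ^n$. We are going to show that all obstructions are of this arithmetic kind. Call $\Gamma$ \emph{subarithmetic} if it is virtually contained in an arithmetic lattice. This means that there are a semisimple $\QQ$-group $H$ and a surjective morphism $H(\RR)^\circ\to\Ad G$ with compact kernel, such that the image of $H(\ZZ)\cap H(\RR)^\circ$ contains a finite-index subgroup of $\Ad\Gamma$.

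\begin{theo}\label{T1}
Let $G\subset\GL(V)$ be a connected, noncompact, semisimple Lie group acting irreducibly on $V$, and $\Gamma$ a finitely generated, Zariski-dense subgroup of $G$. If $\Gamma$ is not subarithmetic, then every nonzero $\Gamma$-orbit is dense in $bV$.
\end{theo}

This applies when $\Gamma$ is a nonarithmetic lattice in a simple group, when it is not discrete, or when one of its elements has transcendental trace. Every $G$ has subgroups of the last kind, so the theorem of \cite{HZ} is included. We also obtain a counterpart to Ziegler's theorem \cite{Zie} on polynomial images of $\RR^n$:

\begin{theo}\label{T2}
Let $G\subset\GL_n(\RR)$ be connected, noncompact and simple, and let $\Gamma\subset G$ be finitely generated, Zariski dense and not subarithmetic. If $P$ is a real polynomial in the matrix entries which is not constant on $G$, then $P(\Gamma)$ is dense in $b\RR$, and in particular dense modulo $1$.
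\end{theo}

For instance, on a closed nonarithmetic hyperbolic surface the numbers $2\cosh\ell$, where $\ell$ runs through the lengths of closed geodesics, are dense modulo~1. The analogous statement for cyclic groups is false: uncountably many $\theta>1$ have powers that are not dense modulo~1 \cite[Ch.~2]{Bug}.

To describe the exceptions to Theorem \ref{T1}, let $\ZZ\Gamma\subset\QQ\Gamma\subset E$ be the spans of $\Gamma$ in $\End(V)$ over $\ZZ$, $\QQ$ and $\RR$. If $\ZZ\Gamma$ is finitely generated as an abelian group, then the algebra $\QQ\Gamma\otimes\RR$ splits as $E\times E_c$ (Lemma \ref{Lalg}). If moreover $\Gamma$ has bounded projection to $E_c$, we say that it is \emph{of Pisot type}. Such groups are subarithmetic. Write $\DD=\End_G(V)$.

\begin{theo}\label{T3}
Let $G$ and $V$ be as in Theorem \ref{T1}, and let $\Gamma$ be any finitely generated, Zariski-dense subgroup of $G$.
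\begin{enumerate}
\item If no finite-index subgroup of $\Gamma$ is of Pisot type, then $\Gamma$ is dense in $bE$ and every nonzero orbit is dense in $bV$.
\item If $\Gamma_1$ is a finite-index subgroup of Pisot type, then the closure of $\Gamma$ in $bE$ is Haar null. The orbit of $v\ne0$ has null closure in $bV$ if $\DD v=aV$ for some $a\in\QQ\Gamma_1$, and is dense otherwise.
\end{enumerate}
\end{theo}

All three theorems come from a single statement, in which $V$ may be reducible. Put $\ch(t)=e^{2\pi it}$ and $\hat\sigma(\xi)=\int\ch(\<\xi,x\>)\,d\sigma(x)$, and let $\Tr$ denote the trace of the regular representation of an algebra.

\begin{prop}
Let $G\subset\GL(V)$ be connected, noncompact and semisimple, with finite kernel on each irreducible constituent of $V$. Let $\Gamma\subset G$ be finitely generated and Zariski dense. Suppose that $\delta>0$, that $\xi_1,\dots,\xi_J\in E^*$ are each nonzero on every simple factor of $E$, and that
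\begin{equation}\label{bias}
\max_j|\hat\sigma(\xi_j)|\geqslant\delta
\tag{$*$}
\end{equation}
for every finitely supported probability measure $\sigma$ on $\Gamma$. Then $\Gamma$ has a finite-index subgroup $\Gamma_1$ of Pisot type, and some $\xi_j$ equals $\Tr(a\,\cdot)$ with $a\in\QQ\Gamma_1$.
\end{prop}

The closest earlier results concern groups of \emph{integer} matrices acting on a torus. Orbit closures were described by Guivarc'h and Starkov \cite{GS} and by Muchnik \cite{Muc}. Equidistribution is due to Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}, Benoist and Quint \cite{BQ}, and He and de Saxc\'e \cite{HS1,HS2}. When all traces are algebraic, $\Gamma$ acts on a finite-dimensional solenoid, and we shall deduce the Proposition from \cite{BQ}. Groups of Pisot type are akin to the objects in Meyer's theorem \cite{Mey} and its extension to semisimple algebras \cite{KM}, where uniform discreteness is the hypothesis.

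The main new case is that of a transcendental trace, where $\QQ\Gamma$ has infinite dimension and no such solenoid is available. From \eqref{bias} we build a positive definite function that is large on $\Gamma$ and tiny on all small nonzero sums of a bounded number of short words. For this we borrow from \cite{BFLM,HS1} the idea of combining H\"older's inequality with sum-product estimates. Such a function cannot be large at many more points than the available volume allows, whereas reduction modulo a prime shows that it is.

We collect the lemmas in \S2, prove the Proposition in \S\S3--4, and derive the theorems in \S5.

\section{Nine lemmas}

In \S\S2--4, $G$, $V$ and $\Gamma$ are as in the Proposition. Since $G$ is connected, finite-index subgroups of $\Gamma$ are again Zariski dense. The algebra $E$ is semisimple. We write $d$ for its dimension, $E_1,\dots,E_r$ for its simple factors, and $w_k$, $\zeta_k$ for the components of $w\in E$, $\zeta\in E^*$. We give $E$ the Hilbert--Schmidt norm of an inner product making the isotypic components of $V$ orthogonal. We fix a finite symmetric generating set of $\Gamma$ and let $B_n$ be the set of words of length at most $n$.

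We begin by restating the failure of Bohr density.

\begin{lemm}\label{Lbias}
If a nonempty subset $\mathcal O$ of a finite-dimensional real vector space is not Bohr dense, then there are $\delta>0$ and nonzero linear forms $\xi_1,\dots,\xi_J$ such that \eqref{bias} holds for all finitely supported probability measures on $\mathcal O$.
\end{lemm}

\begin{proof}
Otherwise we get a net of probability measures on $\mathcal O$ whose Fourier transforms tend to $0$ at every nonzero point. Then $\mathcal O$ is Bohr dense by \cite[Lemmas 1 and 2]{HZ}.
\end{proof}

The next lemma gathers the standard algebra that we need.

\begin{lemm}\label{Lalg}
Suppose that all elements of $\Gamma$ have algebraic trace. Then $A=\QQ\Gamma$ is a finite-dimensional semisimple $\QQ$-algebra, and the Zariski closure $H$ of $\Gamma$ in the $\QQ$-group of units of $A$ is semisimple. If $\Gamma$ is of Pisot type, then it is subarithmetic.
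\end{lemm}

\begin{proof}
The traces lie in a finitely generated field, hence in a number field. The form $\tr(xy)$ is nondegenerate on $E$. Pairing with a basis of $E$ taken from $\Gamma$ therefore embeds $A$ in a power of that number field. A nilpotent ideal of $A$ would span one of $E$, so $A$ is semisimple and $H$ is reductive.

To see that $H^\circ$ has finite center we may replace $\Gamma$ by $\Gamma\cap H^\circ$. The center then acts by scalars on each simple $A\otimes\CC$-module. Such a module is Galois conjugate to a constituent of $V\otimes\CC$, so $\Gamma$ has determinant $1$ on it. The scalars are thus roots of unity of bounded order.

If $\Gamma$ is of Pisot type, it preserves the lattice $\ZZ\Gamma$ and a positive definite form on $E_c$. Then $H(\RR)$ preserves this form too, so the projection to $E$ maps $H(\RR)^\circ$ onto $G$ with compact kernel.
\end{proof}

The three lemmas that follow will supply Fourier decay. The first of them provides translations in general position.

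\begin{lemm}\label{Lgen}
There are an integer $q$ and a sequence $(a_i,b_i)$ in $\Gamma\times\Gamma$ with the following property. For every $N$ there is $c_N>0$ such that, given $\zeta\in E^*$ and $w\in E$, the inequality
\[
|\<\zeta,a_iwb_i\>|\geqslant c_N\max_k\|\zeta_k\|\,\|w_k\|
\]
fails for fewer than $q$ indices $i\leqslant N$.
\end{lemm}

\begin{proof}
Let $q$ be the dimension of the space spanned by the operators $w\mapsto xwy$ with $x,y\in E$. By connectedness of $G$ and Zariski density, the operators coming from $\Gamma\times\Gamma$ do not lie in a finite union of proper subspaces. So we can choose the $(a_i,b_i)$ inductively in such a way that any $q$ of them give a basis. The maximum of $|\<\zeta,a_iwb_i\>|$ over any $q$ indices $i\leqslant N$ is then at least a positive constant times $\sup_{\|x\|,\|y\|\leqslant1}|\<\zeta,xwy\>|$. By simplicity of $E_k$ and compactness, this supremum is at least a positive constant times $\|\zeta_k\|\,\|w_k\|$.
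\end{proof}

Recall from \cite{Ben} that $\Gamma$ contains a discrete free subgroup on two generators whose hyperbolic Jordan parts are nontrivial. (Lift a Schottky subgroup from a noncompact simple quotient of $G$.) Our hypothesis on kernels makes this subgroup map injectively and discretely into each $E_k^\times$. It also makes either generator, say $\gamma_*$, have spectral radius $>1$ in each $E_k$.

\begin{lemm}\label{Lspread}
There are $\kappa,c_1,C_1>0$ such that for every large $n$ we can find a finite set $\Sigma\subset\Gamma$ and a central element $T=(T_1,\dots,T_r)$ of $E$, with real $T_k\in[e^{-C_1n},e^{C_1n}]$, having the following properties.
\begin{enumerate}
\item The projection of $T^{-1}\Sigma$ to each $E_k$ has diameter $1$.
\item Let $\|\zeta\|\leqslant1$, and suppose that $\<\zeta,T^{-1}\Sigma\>$ has diameter $\omega>0$. For $t\in\RR$ and $\rho\geqslant e^{-c_1n}$, the proportion of $x\in T^{-1}\Sigma$ with $|\<\zeta,x\>-t|\leqslant\rho$ is at most $(4d\rho/\omega)^\kappa$.
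\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Sigma_0$ consist of the $2^n$ positive words of length $n$ in the two free generators. For $\eps=e^{-Cn}$ with $C$ a large constant, these have norm at most $1/\eps$, and their projections to each $E_k$ are $\eps$-separated. For $\Sigma\subset\Sigma_0$ let $K(\Sigma)$ be the $\eps$-neighborhood of its convex hull. Normalize volume so that an $\eps$-ball has volume $1$. Then $\vol K(\Sigma_0)\leqslant(2/\eps^2)^d$, so there is $\kappa>0$ independent of $n$ with $\vol K(\Sigma_0)^\kappa\leqslant2^{n/2}$.

Choose a nonempty $\Sigma$ maximizing $|\Sigma|/\vol K(\Sigma)^\kappa$. Comparison with $\Sigma_0$ gives $|\Sigma|\geqslant2^{n/2}$. Hence the diameter $T_k$ of its projection to $E_k$ lies between $e^{c_1n}\eps$ and $2/\eps$, for some constant $c_1>0$. This gives (1).

Let $\Sigma'\subset\Sigma$ be the subset counted in (2). Then $T^{-1}K(\Sigma')$ lies in the intersection of $T^{-1}K(\Sigma)$ with the slab $|\<\zeta,\cdot\>-t|\leqslant2\rho$. A convex body contains the two cones over its largest section parallel to the slab. So if its width is at least $\omega$, the slab holds at most a fraction $4d\rho/\omega$ of its volume. Now (2) follows from the maximality of $\Sigma$.
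\end{proof}

The third is a convenient form of a theorem of He and de Saxc\'e.

\begin{lemm}\label{LHS}
For every $\kappa>0$ there are $m\geqslant1$ and $c_2>0$ such that, for every $C$, the following holds with some $R=R(\kappa,C)$. Let $\rho_0>0$, and let $\eta$ be a probability measure on the ball of radius $C$ in $E$. Suppose that $\eta$ is a mixture of laws of sums $y_1+\dots+y_d$ of independent variables, each satisfying
\begin{equation}\label{nc}
\mathbb P\bigl(|\<\zeta,y_l\>-t|\leqslant\rho\bigr)\leqslant C\rho^\kappa
\qquad(\|\zeta\|=1,\ t\in\RR,\ \rho\geqslant\rho_0).
\end{equation}
If $x_1,\dots,x_m$ are independent with law $\eta$, then
\[
|\EE\,\ch(\<\zeta,x_1\cdots x_m\>)|\leqslant\|\zeta\|^{-c_2}
\qquad\text{for }R\leqslant\|\zeta\|\leqslant1/\rho_0.
\]
\end{lemm}

\begin{proof}
Let $\det$ be the determinant of the regular representation. By \cite[Theorem 2.1]{HS2}, given $\kappa'>0$ there are $m$ and $\eps>0$ such that the following holds for $0<\tau<\eps\kappa'$ and all small $\lambda$. Suppose that
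\begin{itemize}
\item $\eta$ is supported in the ball of radius $\lambda^{-\eps}$;
\item every set $\{x:|\det(x-x_0)|\leqslant\lambda^\eps\}$ has mass at most $\lambda^\tau$;
\item for $\lambda\leqslant\rho\leqslant1$, the $\rho$-neighborhood of every proper affine subspace has mass at most $\lambda^{-\eps}\rho^{\kappa'}$.
\end{itemize}
Then $|\EE\,\ch(\<\zeta,x_1\cdots x_m\>)|\leqslant\lambda^{\eps\tau}$ whenever $\|\zeta\|=1/\lambda$.

We take $\kappa'=\kappa/(d2^d)$ and $\tau=\kappa'\min(\eps,1)/2$. The first and third conditions are clear. For the second it is enough to show that
\[
\pi:=\mathbb P\bigl(|\det(y_1+\dots+y_d-x_0)|\leqslant\rho\bigr)=O(\rho^{\kappa'})
\qquad(\rho_0\leqslant\rho\leqslant1).
\]
Let $y'_l$ be independent copies of the $y_l$. By $d$ applications of Cauchy--Schwarz, with probability at least $\pi^{2^d}$ the inequality holds for all $2^d$ sums formed by choosing $y_l$ or $y'_l$ for each $l$. Taking the alternating sum, we then have $|\Phi(y_1-y'_1,\dots,y_d-y'_d)|\leqslant2^d\rho$, where $\Phi\ne0$ is the polarization of $\det$.

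Measure multilinear forms by their largest coefficient in an orthonormal basis. For $s\geqslant\rho_0$, \eqref{nc} shows that substituting $y_l-y'_l$ into one slot multiplies this norm by at least $s$, except with probability $Cs^\kappa$. Taking for $s$ a large constant multiple of $\rho^{1/d}$ gives $\pi^{2^d}\leqslant dCs^\kappa$, as required.
\end{proof}

Short sums of elements of $\Gamma$ may be extremely small without being zero. However, their sizes occupy few orders of magnitude. The argument is an effective form of the fact that the rank of a valuation is bounded by transcendence degree.

\begin{lemm}\label{Lscales}
Fix $M$, and let $\Omega$ be the set of sums of $M$ terms $\pm\gamma$ with $\gamma\in B_n$. For large $n$, the numbers $-\log\|w\|$ with $w\in\Omega$ and $0<\|w\|\leqslant e^{-n}$ can be covered by $O(\log n)$ intervals $[s,2s]$ with $s\geqslant n$.
\end{lemm}

\begin{proof}
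Let $\tau\in\RR^t$ list the entries of the generators in an orthonormal basis. For $w\in\Omega$ we have $\|w\|^2=P_w(\tau)$, where $P_w$ is an integer polynomial of degree at most $2n$ whose coefficients have absolute sum $e^{O(n)}$.

Take nonzero $w_0,\dots,w_t\in\Omega$ and put $N=2(2n(t+1))^t$. We look for a relation
\[
\sum_{0\leqslant\alpha_0,\dots,\alpha_t<N}c_\alpha P_{w_0}^{\alpha_0}\cdots P_{w_t}^{\alpha_t}=0.
\]
This is a system of at most $(2n(t+1)N)^t=N^{t+1}/2$ linear equations in $N^{t+1}$ unknowns, with integer coefficients of size $e^{O(nN)}$. Siegel's lemma gives a nonzero integer solution with $\sum|c_\alpha|\leqslant\exp(O(n^{t+1}))$. Evaluating at $\tau$ we get $\sum c_\alpha e^{-2\alpha\cdot s}=0$, where $s_i=-\log\|w_i\|$.

Suppose that $s_0\geqslant n^{t+2}$ and $s_{i+1}\geqslant2Ns_i$ for all $i$. Then the numbers $\alpha\cdot s$ differ pairwise by at least $s_0$. The largest nonzero term therefore exceeds the sum of all the others in modulus, which is absurd. So no such chain exists. Choosing intervals greedily, we cover our numbers by at most $t+1$ intervals $[s,n^{t+2}s]$ with $s\geqslant n$, and the lemma follows.
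\end{proof}

Transcendence enters only through the next statement.

\begin{lemm}\label{Lmodp}
Suppose that some $\gamma_0\in\Gamma$ has transcendental trace. Then there are a prime $p$, a morphism $\varphi$ from $\ZZ\Gamma$ to a ring of characteristic $p$, and $h>0$, such that $|\varphi(B_n)|\geqslant e^{hn}$ for large $n$.
\end{lemm}

\begin{proof}
The trace $t$ of $\gamma_0$ on some irreducible constituent $W$ of $V\otimes\CC$ is transcendental. Let $D=\dim W$, and let $\Gamma_1$ be the intersection of all subgroups of index at most $D$ in $\Gamma$. It has finite index, so by Burnside's theorem it contains a basis of $\End(W)$. Fix a basis of $W$. Let $R\subset\CC$ be the ring generated by the matrix entries of $\Gamma$ and by the inverse of the determinant of that basis of $\End(W)$.

The domain $R$ is finitely generated and contains the polynomial ring $\ZZ[t]$. By \cite[Prop.~5.23]{AM}, for large $p$ the map $\ZZ[t]\to\mathbf F_p[t]$ extends to a morphism from $R$ to the algebraic closure $F$ of $\mathbf F_p(t)$. We obtain $\varphi:\ZZ\Gamma\to M_D(F)$ such that $\varphi(\Gamma)\subset\SL_D(F)$, $\varphi(\Gamma_1)$ spans $M_D(F)$, and $\varphi(\gamma_0)$ has infinite order.

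Suppose that $\varphi(\Gamma)$ is virtually solvable. By Lie--Kolchin, the identity component of its Zariski closure has between $1$ and $D$ weight spaces, and $\Gamma$ permutes them. Each is stable under $\Gamma_1$, so it is all of $F^D$. The identity component then consists of scalars of determinant $1$, and $\varphi(\Gamma)$ is finite, a contradiction. So the finitely generated group $\varphi(\Gamma)$ contains a nonabelian free group \cite{Tit}, and it has exponential growth.
\end{proof}

We shall combine it with the principle that a set of small doubling has a small image modulo $p$; compare \cite{GMT}.

\begin{lemm}\label{LBSG}
There is an absolute constant $C_0$ with the following property. Let $\varphi$ be a morphism from a torsion-free abelian group to a group of prime exponent $p$. Let $\cA$ be a finite subset of the former, and $K\geqslant2$. Suppose that a set of at most $K|\cA|$ elements contains $x-x'$ for at least $|\cA|^2/K$ pairs $(x,x')\in\cA^2$. Then some fiber of $\varphi$ contains at least $K^{-C_0p}|\cA|$ points of $\cA$.
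\end{lemm}

\begin{proof}
The Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV} gives $\cB\subset\cA$ with $|\cB|\geqslant K^{-C}|\cA|$ and $|\cB+\cB|\leqslant K^C|\cB|$, where $C$ is absolute. By Pl\"unnecke's inequality \cite[\S6.5]{TV}, the $(p+1)$-fold sumset of $\cB$ has at most $K^{C(p+1)}|\cB|$ elements. It contains the sets $\{x+px':x'\in\cB\}$ for $x\in\cB$. These have $|\cB|$ elements each, and those with different $\varphi(x)$ are disjoint. Hence $|\varphi(\cB)|\leqslant K^{C(p+1)}$, and $C_0=2C$ will do.
\end{proof}

Our last lemma is needed only for algebraic traces. Let $S$ be a finite set of places of $\QQ$ containing $\infty$, and put $\QQ_\infty=\RR$ and $\QQ_S=\prod_{p\in S}\QQ_p$.

\begin{lemm}[Benoist--Quint]\label{LBQ}
Let $\mathcal G$ be the group of $\QQ_S$-points of a linear algebraic $\QQ$-group, and $\Gamma'$ a discrete subgroup generated by the support of a finitely supported symmetric probability measure $\mu$. Suppose that for each $p\in S$ the Zariski closure of $\Ad\Gamma'$ in $\GL(\mathfrak g_p)$ is connected and semisimple, and that $\Gamma'$ has unbounded image in each of its $\QQ_p$-simple quotients. Let $z$ be a point of the quotient of $\mathcal G$ by a lattice. Then $\overline{\Gamma'z}$ is an orbit $Lz$ of a closed subgroup $L\supset\Gamma'$, it carries an $L$-invariant probability measure $\nu$, and $\frac1n\sum_{i=1}^n\mu^{*i}*\delta_z\to\nu$.
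\end{lemm}

\begin{proof}
See \cite[\S1.2]{BQ}.
\end{proof}

\section{Proof of the Proposition: a transcendental trace}

We assume that some trace is transcendental and derive a contradiction from \eqref{bias}. Let $\cP$ be the class of everywhere nonnegative functions on $E$ of the form $f(w)=\EE\,\ch(\<\zeta,w\>)$, where $\zeta$ is a random element of $E^*$ taking finitely many values. These functions are bounded by $1$, and $\cP$ is stable under products and under substitutions $w\mapsto awb$. For $f\in\cP$ and a finite set $\cA\subset E$, Cauchy--Schwarz gives
\begin{equation}\label{CS}
\Bigl(\frac1{|\cA|}\sum_{x\in\cA}f(x)\Bigr)^2\leqslant\frac1{|\cA|^2}\sum_{x,x'\in\cA}f(x-x').
\end{equation}

\subsection*{Step 1} We claim that there are $\theta,\alpha>0$ such that, for every large $s$, some $f_s\in\cP$ satisfies
\begin{equation}\label{window}
f_s\geqslant\theta\ \text{ on }\Gamma,
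\qquad
f_s(w)\leqslant e^{-\alpha s}\ \text{ for }e^{-2s}\leqslant\|w\|\leqslant e^{-s}.
\end{equation}
Take $q$ and $(a_i,b_i)$ from Lemma \ref{Lgen}, $\kappa,c_1,C_1$ from Lemma \ref{Lspread}, and then $m,c_2$ from Lemma \ref{LHS}. Put $Q=qd$ and $\theta_0=\frac12\delta^{(2Q)^m}$, and fix an integer $N\geqslant mQ^2/\theta_0$. None of this depends on $s$. Now let $n=\lfloor s/(C_1m)\rfloor$ and take $\Sigma$ and $T$ from Lemma \ref{Lspread}, so that $e^{-s}\leqslant T_k^m\leqslant e^s$.

Consider the random elements
\[
y=a_igb_i,\qquad z=\sum_{l=1}^Qa_{i_l}(g_l-g'_l)b_{i_l}.
\]
Here $i$ and the $i_l$ are uniform in $\{1,\dots,N\}$, the elements $g,g_l,g'_l$ are uniform in $\Sigma$, and all are independent. For every $\zeta\in E^*$,
\begin{equation}\label{holder}
|\EE\,\ch(\<\zeta,y\>)|^{2Q}\leqslant\Bigl(\EE_i\bigl|\EE_g\,\ch(\<\zeta,a_igb_i\>)\bigr|^2\Bigr)^Q=\EE\,\ch(\<\zeta,z\>).
\end{equation}
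Let $y_1,\dots,y_m,z_1,\dots,z_m$ be independent copies of $y$ and $z$. Given $\gamma\in\Gamma$, hypothesis \eqref{bias} provides a $j$ with $|\EE\,\ch(\<\xi_j,\gamma y_1\cdots y_m\>)|\geqslant\delta$. Using Jensen's inequality and \eqref{holder} in each of the $m$ variables in turn, we get
\[
\EE\,\ch(\<\xi_j,\gamma z_1\cdots z_m\>)\geqslant2\theta_0.
\]

Let $\EE'$ denote expectation conditional on the event that, within each of $z_1,\dots,z_m$, the $Q$ indices are distinct. This event fails with probability at most $mQ^2/N\leqslant\theta_0$, and conditioning leaves the $m$ variables independent and identically distributed. Put
\[
f(w)=\frac1J\sum_{j=1}^J\EE'\,\ch(\<\xi_j,wz_1\cdots z_m\>).
\]
Each term is an average of products of squared moduli, as one sees by first integrating over the elements of $\Sigma$ that occur in $z_1$. So $f\in\cP$, and $f\geqslant\theta_0/J$ on $\Gamma$.

Next we check that Lemma \ref{LHS} applies to the conditioned variable $x=T^{-1}z$. Its norm is bounded independently of $n$. Given the indices, it is a sum of $d$ independent blocks of $q$ terms each. Let $\|\zeta\|=1$. Choose $k$ with $\|\zeta_k\|\geqslant r^{-1/2}$, and $u\in T^{-1}(\Sigma-\Sigma)$ with $\|u_k\|=1$. By Lemma \ref{Lgen}, each block contains an index $i$ with $|\<\zeta,a_iub_i\>|\geqslant c_Nr^{-1/2}$. The form $\<\zeta,a_i\,\cdot\,b_i\>$ thus has bounded norm, and its values on $T^{-1}\Sigma$ have diameter bounded below. Apply Lemma \ref{Lspread}(2) to the corresponding $g_l$, with all other variables frozen. This gives \eqref{nc} for each block, with $\rho_0=e^{-c_1n}$ and a constant independent of $n$. So, with $x_l=T^{-1}z_l$ and $n$ large,
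\begin{equation}\label{decay}
|\EE'\,\ch(\<\zeta,x_1\cdots x_m\>)|\leqslant e^{-c_1c_2n/4}
\qquad\text{for }e^{c_1n/4}\leqslant\|\zeta\|\leqslant e^{c_1n}.
\end{equation}

It remains to bring the relevant frequencies into this range. Let $e^{-2s}\leqslant\|w\|\leqslant e^{-s}$, and put
\[
M(\ell)=\max_kT_k^m\,\|w_k\|\,\|(\gamma_*^\ell)_k\|.
\]
Then $M(0)$ and $M(\ell+1)/M(\ell)$ are bounded. Moreover $M(\ell)\geqslant r^{-1/2}e^{-3s}\lambda^\ell$, where $\lambda>1$ is the least spectral radius of $\gamma_*$ in the $E_k$. Hence there are constants $\eps>0$ and $L$ such that one of the numbers $\ell=\lfloor\eps n\rfloor,2\lfloor\eps n\rfloor,\dots,L\lfloor\eps n\rfloor$ satisfies $e^{c_1n/3}\leqslant M(\ell)\leqslant e^{2c_1n/3}$.

For this $\ell$ and for $i\leqslant Jq$, consider the linear forms
\[
\zeta_{ij}(x)=\<\xi_j,a_iwb_i\gamma_*^\ell T^mx\>.
\]
They all have norm $O(M(\ell))$. Let $k$ realize the maximum in $M(\ell)$. Since $\xi_j$ is nonzero on the simple algebra $E_k$, there is a unit vector $x\in E_k$ for which the form $\<\xi_j,\,\cdot\,\gamma_*^\ell T^mx\>$ has norm at least a positive constant times $T_k^m\|(\gamma_*^\ell)_k\|$. Lemma \ref{Lgen} then shows that $\|\zeta_{ij}\|$ is at least a positive constant times $M(\ell)$, for all but fewer than $q$ values of $i$. So a single $i\leqslant Jq$ works for all $j$, and \eqref{decay} gives $f(a_iwb_i\gamma_*^\ell)\leqslant e^{-c_1c_2n/4}$. Therefore
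\[
f_s(w)=\prod_{i=1}^{Jq}\prod_{l=1}^Lf\bigl(a_iwb_i\gamma_*^{l\lfloor\eps n\rfloor}\bigr)
\]
satisfies \eqref{window}, with $\theta=(\theta_0/J)^{JqL}$.

\subsection*{Step 2} Take $p,\varphi,h$ from Lemma \ref{Lmodp} and put $\beta=h/(2C_0p)$. Choose $b$ so that all elements of $B_n$ have norm at most $e^{bn}$, and fix an integer $I$ with
\begin{equation}\label{choiceI}
I\beta>d(b+1).
\end{equation}
Now let $n$ be a new large parameter. Put $K=\lfloor e^{\beta n}\rfloor$, $\Omega_0=B_n$ and $\Omega_{i+1}=\Omega_i-\Omega_i$. Apply Lemma \ref{Lscales} with $M=2^{I+1}$, and multiply together the $O(\log n)$ corresponding functions $f_s$. We obtain $F\in\cP$ and $t_0=n^{-O(1)}$ such that
\begin{equation}\label{F}
F\geqslant t_0\ \text{ on }\Gamma,
\qquad
F(w)\leqslant e^{-\alpha n}\ \text{ for }w\in\Omega_{I+1},\ 0<\|w\|\leqslant e^{-n}.
\end{equation}
Define $t_{i+1}=t_i^2/2$, $\rho_0=e^{-hn}$ and $\rho_{i+1}=4\rho_i/t_{i+1}$. For $i\leqslant I$ we have $t_i\geqslant n^{-O(1)}$ and $\rho_i\leqslant n^{O(1)}e^{-hn}$. We are going to construct sets $\cA_i\subset\Omega_i$, for $0\leqslant i\leqslant I$, such that
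\begin{enumerate}
\item[(a)] $|\cA_i|\geqslant K^i$;
\item[(b)] $F\geqslant t_i$ on $\cA_i$;
\item[(c)] each fiber of $\varphi$ contains at most $\rho_i|\cA_i|$ points of $\cA_i$.
\end{enumerate}
For $\cA_0$ we take one point of $B_n$ above each point of $\varphi(B_n)$. Given $\cA_i$, let $\cA_{i+1}$ be a maximal subset of
\[
\{x\in\cA_i-\cA_i:F(x)\geqslant t_{i+1}\}
\]
having at most $K|\cA_i|$ points in all, and at most $\rho_{i+1}K|\cA_i|$ points in each fiber. It suffices to show that $|\cA_{i+1}|=K|\cA_i|$.

Suppose not. Call a fiber \emph{full} if it contains $\lfloor\rho_{i+1}K|\cA_i|\rfloor$ points of $\cA_{i+1}$. Since $\rho_{i+1}K|\cA_i|\geqslant\rho_i|\cA_i|\geqslant1$, there are at most $2/\rho_{i+1}$ full fibers. By (c), the proportion of pairs $(x,x')\in\cA_i^2$ with $x-x'$ in a full fiber is at most $2\rho_i/\rho_{i+1}=t_{i+1}/2$. On the other hand, (b) and \eqref{CS} show that $F(x-x')\geqslant t_{i+1}$ for a proportion at least $t_{i+1}$ of the pairs. By maximality, $x-x'\in\cA_{i+1}$ for a proportion at least $t_{i+1}/2\geqslant1/K$ of the pairs. Lemma \ref{LBSG} now produces a fiber containing at least $e^{-hn/2}|\cA_i|$ points of $\cA_i$. This contradicts (c), and the construction is complete.

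Finally, suppose that $M'$ points of $\cA_I$ lie in a set of diameter $e^{-n}$. Then \eqref{CS} and \eqref{F} give $t_I^2\leqslant1/M'+e^{-\alpha n}$, whence $M'\leqslant2/t_I^2$. But $\Omega_I$ lies in a ball of radius $2^Ie^{bn}$, so it is covered by $O(e^{d(b+1)n})$ such sets. Thus
\[
K^I\leqslant|\cA_I|\leqslant n^{O(1)}e^{d(b+1)n},
\]
which contradicts \eqref{choiceI} for large $n$. \qed

\section{Proof of the Proposition: algebraic traces}

We now assume that all traces are algebraic, and take $A$ and $H$ from Lemma \ref{Lalg}. Hypothesis \eqref{bias} is inherited by subgroups. So we may pass to a subgroup of finite index and assume $H$ connected, after which further such passages change neither $H$ nor $A$. For the standard facts on algebraic and $S$-arithmetic groups used below, see \cite{PR}.

Choose $S$ so that $\Lambda=\ZZ_S\Gamma$ is a finitely generated module over the ring $\ZZ_S$ of $S$-integers. Put $A_S=A\otimes\QQ_S$, and let $\Gamma$ act by left multiplication on the compact group $X=A_S/\Lambda$. Let $\psi$ be the standard character of $\QQ_S/\ZZ_S$, which restricts to $\ch$ on $\RR$, and put $\chi=\psi\circ\Tr$ on $X$. Since $A\otimes\RR$ maps onto $E$, we can regard $E$ as a direct factor of $A_S$. Write $\xi_j=\Tr(x_j\,\cdot)$ with $x_j\in E$, so that
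\[
\chi(\gamma x_j)=\ch(\<\xi_j,\gamma\>).
\]

To apply Lemma \ref{LBQ} we must split off the bounded factors. For $p\in S$, let $H''_p$ be the product of those $\QQ_p$-simple factors of $H$ for which $\Gamma$ has bounded image in the corresponding adjoint quotient. Let $H'_p$ be the product of the others. Put $H'=\prod H'_p(\QQ_p)$ and $H''=\prod H''_p(\QQ_p)$; then $H'H''$ has finite index in $H(\QQ_S)$. Fix a torsion-free subgroup $\Delta$ of finite index in $H(\QQ)\cap\Lambda^\times$, and shrink $\Gamma$ so that it lies in $\Delta\cap H'H''$.

Factor each generator as $\gamma=\gamma'\gamma''$, and let $\tilde\Gamma\subset H'\times H''$ be generated by the pairs $(\gamma',\gamma'')$. Let $\Gamma'$ be its first projection and $U$ the closure of its second projection. Then $U$ is compact, $U\cap\Delta$ is trivial, and $\Gamma'\subset\Gamma U$ is discrete. Also $\Gamma'$ and $U$ are Zariski dense in each $H'_p$ and $H''_p$ respectively.

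The subspace $A_c\subset A_S$ fixed by $H'$ is stable under $H$ and under right multiplication, so it is a two-sided ideal. Write $A_S=A_c\times A_n$. The projection of $\Gamma$ to $A_c$ is bounded, because $\Gamma$ acts there through $U$. In particular $E\subset A_n$.

The group $\mathcal G=H(\QQ_S)\ltimes A_S$ has the lattice $\Delta\ltimes\Lambda$, and $X$ sits in the quotient as the $A_S$-orbit of the base point. The map $(u,y)\mapsto u\cdot y$ identifies $U\times X$ with a compact subset of this quotient. For $(\gamma',\gamma'')\in\tilde\Gamma$ with product $\gamma$, and for $u_0\in U$ and $w\in A_S$, the actions read
\begin{equation}\label{actions}
\begin{gathered}
\gamma'(u,y)=(u\gamma''^{-1},\gamma y),\qquad u_0(u,y)=(u_0u,y),\\
w(u,y)=(u,y+u^{-1}w).
\end{gathered}
\end{equation}
Run a symmetric random walk on the generators of $\tilde\Gamma$, and let $\sigma_n$ be the images on $\Gamma$ of its Ces\`aro averages. Lemma \ref{LBQ}, applied to $\Gamma'$ and $z_j=(1,x_j)$, shows that $\hat\sigma_n(\xi_j)\to\int\chi(y)\,d\nu_j(u,y)$, where $\nu_j$ is the invariant measure on an orbit $L_jz_j\subset U\times X$. By \eqref{bias} one of these limits is nonzero. We fix such a $j$ and drop it from the notation.

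Since $Lz\subset U\times X$, the elements of $L$ near the identity lie in $U\ltimes A_S$. The closed subgroup $L$ is locally a product of real and $p$-adic Lie groups \cite{BQ2}, and its Lie algebra $\mathfrak l$ lies in $\mathfrak h''\oplus A_c\oplus A_n$. It is stable under $\Gamma'$, hence under $H'$. Now $H'$ acts trivially on the first two summands and has no fixed vector in the third. So $\mathfrak l$ is the sum of its intersection with $\mathfrak h''\oplus A_c$ and of $W=\mathfrak l\cap A_n$.

We claim that $W=0$. Otherwise some component $W_p$ is nonzero, and $\Gamma'$ acts on it with unbounded image. Then $L\cap W_p$ is an open, $\Gamma'$-invariant, hence unbounded subgroup of $W_p$, and so it contains a line $\QQ_pw$. As $H(\QQ_p)$ spans $A\otimes\QQ_p$, the function $g\mapsto\Tr(gw)$ is not identically zero on it. After replacing $w$ by a $\Gamma'$-translate, we may assume that $u\mapsto\Tr(u^{-1}w)$ is not identically zero on $H''_p$.

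Open subgroups of $U$ are Zariski dense in $H''_p$, so this analytic function vanishes on no open subset of $U$. It is therefore nonzero Haar almost everywhere. By \eqref{actions}, the $U$-marginal of $\nu$ is Haar measure, and
\[
\int\chi(y)\,d\nu=\int\chi(y)\,\psi\bigl(t\Tr(u^{-1}w)\bigr)\,d\nu
\qquad\text{for all }t\in\QQ_p.
\]
Averaging over $t$ in larger and larger balls shows that the left side is zero, contrary to our choice of $j$. This proves the claim.

It follows that $L\cap(U\ltimes A_c)$ is open in $L$, so it has finitely many orbits in the compact space $Lz$. By \eqref{actions}, the class of $y$ in $A_S/(\Lambda+A_c)$ is constant on each of them. So some finite-index subgroup $\Gamma_1\subset\Gamma$ satisfies $(\gamma-1)x\in\Lambda+A_c$ for all $\gamma\in\Gamma_1$.

Observe that an ideal of $A$ whose image in every $E_k$ is nonzero must equal $A$. Indeed it is generated by a central idempotent, which can only be $1$. This applies to the $\QQ$-span of the elements $\gamma-1$ with $\gamma\in\Gamma_1$, which is an ideal of $\QQ\Gamma_1=A$. Hence
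\[
x=a+x_c\qquad\text{with }a\in A,\ x_c\in A_c.
\]
The $E$-component of $a$ is $x$, so $\xi=\Tr(a\,\cdot)$ on $E$. Since $x$ is nonzero in every $E_k$, the same observation shows that $a$ generates $A$ as an ideal. Thus $a$ has a nonzero component in every simple factor of $A_S$. But $a=x-x_c\in E\times A_c$, so $A_n=E$.

Consequently $\Gamma$ is bounded in $A\otimes\QQ_p$ for every finite $p\in S$, which makes $\ZZ\Gamma\subset\Lambda$ a finitely generated group. It is also bounded in the complement of $E$ in $A\otimes\RR$. So our finite-index subgroup is of Pisot type. \qed

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

First let $V$ be irreducible, so that $E=\End_\DD(V)$ is simple and the Proposition applies to any nonzero $\xi_j$. Together with Lemma \ref{Lbias}, it shows that $\Gamma$ is dense in $bE$ unless a finite-index subgroup is of Pisot type. For $v\ne0$ the map $x\mapsto xv$ induces a surjection $bE\to bV$. This proves Theorem \ref{T3}(1), and Theorem \ref{T1} follows by Lemma \ref{Lalg}.

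Now let $\Gamma_1$ be of Pisot type, and put $A=\QQ\Gamma_1$. We shall use the following remark. For $0\ne a\in E$, the form $\Tr(a\,\cdot)$ can be written $x\mapsto\<u,xv\>$ with $u\in V^*$ if and only if it vanishes on the left ideal $\{x:xv=0\}$. This happens if and only if that ideal annihilates $a$, that is, if and only if $aV=\DD v$.

If $\Gamma_1v$ is not dense in $bV$, then Lemma \ref{Lbias} and the Proposition show that some nonzero form $x\mapsto\<u,xv\>$ equals $\Tr(a\,\cdot)$ with $a\in A$. So $aV=\DD v$.

Conversely, let $0\ne a\in A$ and $\eps>0$. The group $aA\cap\ZZ\Gamma_1$ is a lattice in $aE\times aE_c$, and $aE\ne0$. By Minkowski's theorem it has a nonzero element $a'$ whose $E_c$-component is as small as we like. For $\gamma\in\Gamma_1$ the trace of $a'\gamma$ on $A$ is an integer, and it is the sum of the traces on $E$ and on $E_c$. As $\Gamma_1$ is bounded in $E_c$, we can arrange that the nonzero form $\Tr(a'\,\cdot)$ on $E$ maps $\Gamma_1$ into $\ZZ+[-\eps,\eps]$. The closure of $\Gamma_1$ in $bE$ therefore has Haar measure at most $2\eps$, so it is null. If $aV=\DD v$, then also $a'V=\DD v$. By the remark our form factors through $x\mapsto xv$, and the closure of $\Gamma_1v$ in $bV$ is null as well. Finally, $\Gamma$ and $\Gamma v$ are finite unions of images of $\Gamma_1$ and $\Gamma_1v$ under linear automorphisms. This proves Theorem \ref{T3}(2).

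For Theorem \ref{T2}, note that the translates of $P$ span a finite-dimensional $G$-module. By complete reducibility, $P$ is a constant plus a sum of matrix coefficients of nontrivial irreducible modules. Let $V$ be the direct sum of one copy of each module whose total contribution is nonzero. Then $P(g)=\mathrm{const}+\<\xi,g\>$, where $\xi\in E^*$ is nonzero on every simple factor of $E$. Since $G$ is simple, it acts with finite kernel on each summand, and we may replace it by its image in $\GL(V)$.

If $P(\Gamma)$ were not dense in $b\RR$, Lemma \ref{Lbias} would give nonzero real numbers $t_j$ such that the forms $t_j\xi$ satisfy \eqref{bias}. Then $\Gamma$ would be subarithmetic, by the Proposition and Lemma \ref{Lalg}. \qed

\section{Outlook}

By \cite[Lemma 1]{HZ}, each orbit in Theorem \ref{T1} carries probability measures converging to Haar measure on $bV$. When the traces are algebraic, \S4 shows that the Ces\`aro averages of a suitable random walk will do. When some trace is transcendental our proof gives no explicit measures, because Step 2 uses \eqref{bias} at several widely separated scales at once. We do not know whether the laws of a random walk converge in that case.

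One may also ask whether, for $G$ simple and $\Gamma$ not subarithmetic, every orbit in a \emph{reducible} module is Bohr dense in its affine hull. Theorem \ref{T2} gives this for each one-dimensional projection. For the full statement one would have to allow, in the Proposition, forms $\xi_j$ supported on different sets of simple factors.

\end{document}
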